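\documentclass[preprint,aps,pre]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ll}{\mathcal{L}^{\rm lin}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Adiabatic reduction to all orders near a stochastically modulated
bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary state that emerges from a pitchfork or transcritical
bifurcation when a parameter is modulated by weak white noise, and the critical
mode is coupled to any finite number of fast modes. Under a nondegeneracy
condition and a confinement condition, we prove that its averages are given,
to every order in the noise amplitude, by the product of a Gamma density, a
Gaussian and a polynomial. The relative error remains uniformly small however
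close the control parameter is to the exact threshold. We also prove that the
new state is linearly stable: its largest Lyapunov exponent is asymptotically
$-2$ (pitchfork) or $-1$ (transcritical) times that of the trivial state.
Explicit corrections to the bifurcation diagram are obtained for two examples.
\end{abstract}

\maketitle

\section{Introduction}

When a fixed point loses stability through a single real eigenvalue, the motion
close to it is governed by one slowly varying amplitude $A$. The other modes,
collectively denoted by $B$, are damped and can be eliminated. In a
deterministic system this elimination can be carried to any order, and the
result becomes more accurate as the threshold is approached. The purpose of this
article is to obtain a reduction of arbitrary order, valid all the way to
threshold, when a parameter of the system fluctuates in time.

The difficulty is that there are two small quantities: the intensity $\kappa$
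of the noise, and the distance $\alpha-\alpha_c$ between the control parameter
and a threshold that itself depends on $\kappa$. Moments of the amplitude are
proportional to $\alpha-\alpha_c$ near onset. A reduced equation that is
truncated at some order in $\kappa$ misplaces the threshold slightly, and the
relative error of its moments then diverges as $\alpha\to\alpha_c$. In
addition, the ratio $B/A$ is not small at all times. The events during which it
is large are rare, but so are the bursts that make up the moments near onset,
and it has to be shown that the former do not dominate the latter.

Drolet and Vi\~nals \cite{dv}, extending work of Knobloch and Wiesenfeld
\cite{kw}, formally reduced the Fokker-Planck equation for systems with one
fast mode. They obtained the threshold shift and the stationary density to
leading order for both bifurcations, as well as the first corrections in the
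transcritical case. They gave no error estimate. Stochastic normal forms of
high order have since been constructed \cite{ai,roberts}. Fu and Bl\"omker
\cite{fb} justified the leading amplitude equation for partial differential
equations with multiplicative noise, and Qu and Gao \cite{qg} the next one.
These two results hold on finite intervals of the slow time, and therefore do
not determine the stationary state. Stationary measures have been approximated
for additive noise \cite{bh}, for the Hopf bifurcation by averaging
\cite{bax04}, and in the homogenization limit of multiscale systems \cite{xz}.

A second line of work keeps the noise fixed. The threshold is the point at
which the Lyapunov exponent $\lambda$ of the linearized equation vanishes
\cite{bax94,arnold,benaim}. For second order systems, $\lambda$ has been
expanded for weak noise \cite{am} and, for the oscillator, computed exactly
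\cite{il,mm}. Baxendale \cite{bax94} proved that the stationary measure divided
by $\lambda$ has a limit as $\lambda\to0^+$. This accounts for the linear
growth of the moments that is characteristic of on-off intermittency
\cite{amp}. The limit, however, is an invariant measure of the full nonlinear
equation, and is not known explicitly.

We derive an expansion of the stationary state whose relative error after $N$
terms is $\OO(\kappa^{N/2})$, uniformly for $0<\alpha-\alpha_c\le\OO(\kappa)$.
It holds for every $N$ and any number of fast modes. Its first term is the
density of Ref.~\cite{dv}, referred to the exact threshold, and its limit at
onset gives the averages under Baxendale's measure to all orders in $\kappa$.
We also show that the bifurcating state is linearly stable. To our knowledge,
neither the uniform error bound, even for $N=1$, nor the stability result was
previously available when the noise couples slow and fast modes.

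The expansion is constructed, and the results are stated, in Section
\ref{sec:model}. They are proved in Sections \ref{sec:lin} and
\ref{sec:nonlin}. Section \ref{sec:vdp} applies them to the Van der
Pol-Duffing oscillator, and Section \ref{sec:tr} to a transcritical
bifurcation.

\section{Reduction to all orders with multiplicative noise}
\label{sec:model}

Let $u=(A,B)\in\R\times\R^n$ obey the Stratonovich equation
\begin{equation}
\label{model}
\frac{du}{dt}=(L+\alpha L')u+F(u)+Mu\,\xi(t),
\end{equation}
where $\xi\,dt=\sqrt{2\kappa}\,dW$, $W$ is a Wiener process, and in block form
\[
L=\begin{bmatrix}0&0\\0&-\Lambda\end{bmatrix},\qquad
L'=\begin{bmatrix}l_{11}&l_{12}\\l_{21}&l_{22}\end{bmatrix},\qquad
M=\begin{bmatrix}m_{11}&m_{12}\\m_{21}&m_{22}\end{bmatrix}.
\]
With $X=Mu\cdot\nabla$ and $Y=L'u\cdot\nabla$, the generator of the process is
$\LL=\Ll+F\cdot\nabla$, where $\Ll=Lu\cdot\nabla+\alpha Y+\kappa X^2$. We make
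three assumptions.

(H1) The eigenvalues of $\Lambda$ have positive real parts, $l_{11}>0$ and
$m_{11}\ne0$. The nonlinearity $F=(F_A,F_B)$ is a polynomial whose lowest terms
have degree $r+1$, and $F(A,0)=(-c,d)A^{r+1}+\dots$ with $c>0$. In the
pitchfork case $r=2$, $F$ is odd, and the state space is $\Omega=\R^{n+1}$. In
the transcritical case $r=1$, and $\Omega\supsetneq\{0\}$ is a closed subset of
the half space $A\ge0$ that trajectories cannot leave.

(H2) For every $u\neq0$ in $\R^{n+1}$, the vectors $u$, $Mu$, $[L,M]u$,
$[L,[L,M]]u,\dots$ span $\R^{n+1}$.

(H3) There are a $C^2$ function $V$ and a constant $C$ such that
$V\le C|u|^2$ near the origin and, on $\Omega$,
\begin{equation}
\label{lyap}
\begin{gathered}
V\ge|u|^2/C,\qquad |YV|+|XV|+|X^2V|\le CV,\\
(Lu+F)\cdot\nabla V\le-V\min(1,V^{r/2})/C .
\end{gathered}
\end{equation}

For $n=1$, (H2) reduces to $m_{12}m_{21}\ne0$. In general it holds if the
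differences between pairs of eigenvalues of $L$ are nonzero and distinct, and
no off-diagonal element of $M$ vanishes in the eigenbasis of $L$, since the
commutators then span all off-diagonal matrices. Taking $u=e_1=(1,0)$ in (H2)
shows that the vectors $\Lambda^km_{21}$ span $\R^n$. Taking $u=(0,B)$ shows
that $m_{12}e^{-\Lambda t}B\equiv0$ only if $B=0$. We choose the basis of fast
modes so that $B\cdot\Lambda B\ge\gamma|B|^2$ with $\gamma>0$.

We write $\kappa=\epsilon^2$ and $\alpha=\kappa\bar\alpha$, and consider
$|\bar\alpha|\le K$ for an arbitrary fixed $K>|m_{12}m_{21}|/l_{11}$. The
letters $C$ and $J$ denote constants that do not depend on $\kappa$, on
$\alpha$, or on the stationary state considered. Each estimate is asserted for
sufficiently small $\kappa$, and $\OO(\epsilon^\infty)$ means
$\OO(\epsilon^q)$ for every $q$.

The first step is to introduce the scaled variables
\begin{equation}
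s=\frac{c|A|^r}{\sigma\kappa},\qquad z=\frac BA=\epsilon y,\qquad
\text{with }\sigma=rm_{11}^2 .
\end{equation}
If $D=rs\partial_s$ and $\Delta=m_{22}-m_{11}I$, then
\[
\epsilon X=\epsilon(m_{11}+\epsilon m_{12}y)D
+[m_{21}+\epsilon\Delta y-\epsilon^2(m_{12}y)y]\cdot\nabla_y .
\]
The generator becomes a finite sum $\LL=\sum_k\epsilon^k\LL_k$ of operators in
$D$ and $\nabla_y$ with coefficients polynomial in $s$, $y$ and $\bar\alpha$.
The first two are
\begin{align}
\LL_0&=-\Lambda y\cdot\nabla_y+(m_{21}\cdot\nabla_y)^2,\\
\LL_1&=2(m_{11}D+\Delta y\cdot\nabla_y)(m_{21}\cdot\nabla_y)
+(\Delta m_{21}+\bar\alpha l_{21}+\sigma s\,d/c)\cdot\nabla_y .
\label{L1}
\end{align}
Both annihilate functions of $s$ alone, on which $\LL_2$ acts as
\begin{equation}
\label{Aop}
\mathcal A=r\sigma\left[(s\partial_s)^2+(\nu_0-s)s\partial_s\right],\qquad
\nu_0=(l_{11}\bar\alpha+m_{12}m_{21})/\sigma .
\end{equation}
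The stationary density $G(y)$ of $\LL_0$ is the centered Gaussian whose
covariance solves $\Lambda\Sigma+\Sigma\Lambda^T=2m_{21}m_{21}^T$. It is
nondegenerate by (H2). We denote the average over $G$ by $\Pi$.

We take the exponent $\nu>0$ of the density as the independent parameter, and
expand both the density and the control parameter:
\begin{equation}
\label{PN}
P_N=w\sum_{k<N}\epsilon^kQ_k(s,y,\nu),\quad
w=\frac{s^{\nu-1}e^{-s}}{\Gamma(\nu)}\,G(y),\quad
\bar\alpha_N(\nu)=\sum_{k<N}\epsilon^k\alpha_k(\nu).
\end{equation}
Here $Q_0=1$ and $\alpha_0=(\sigma\nu-m_{12}m_{21})/l_{11}$. Let
$R_N=w^{-1}\LL^*P_N$ be the residual of the Fokker-Planck equation at
$\bar\alpha=\bar\alpha_N(\nu)$. There are unique polynomials $Q_k$ and
$\alpha_k$, with $\int Q_kw=0$ for $k\ge1$, such that for all $N$
\begin{equation}
\label{resid}
R_N=\OO(\epsilon^N),\qquad \Pi R_N=\OO(\epsilon^{N+2})
\end{equation}
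as polynomials in $s,y,\nu,\epsilon$.

To see this, note that Eq.~(\ref{resid}) holds for $N=1$, because $\mathcal A$
with $\nu_0=\nu$ is symmetric with respect to the Gamma density. Suppose that
it holds for $N=k$, with leading terms $\epsilon^kR'$ and $\epsilon^{k+2}R''$.
By Eq.~(\ref{Aop}), it holds for $N=k+1$ if and only if
\begin{equation}
\label{recur}
G^{-1}\LL_0^*(GQ_k)=-R',\qquad
\mathcal A\,\Pi Q_k+rl_{11}\alpha_k(s-\nu)=-R'',
\end{equation}
again with $\nu_0=\nu$. The operator in the first equation generates the time
reversed Ornstein-Uhlenbeck process, and is invertible on polynomials of zero
mean. Since $\Pi R'=0$, that equation determines $Q_k-\Pi Q_k$. In the second
equation we use $\mathcal As^j=r\sigma j[(j+\nu)s^j-s^{j+1}]$ to remove the
powers of $s$ in $R''$, starting from the highest, until only $b_0+b_1s$ is
left. Conservation of probability gives $\int R''w=0$, hence $b_0=-b_1\nu$, and
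the remainder is canceled by one choice of $\alpha_k$. No division by a
function of $\nu$ occurs. Finally, $\LL$ is invariant under
$(\epsilon,y)\to(-\epsilon,-y)$, so that $Q_k$ has the parity of $k$ in $y$,
and $\alpha_k=0$ for odd $k$.

We can now state the results. A \emph{bifurcated state} is a stationary
probability measure of Eq.~(\ref{model}) on $\Omega\setminus\{0\}$, and
$\av{\cdot}$ is the corresponding average. For $0<p\le1$, let $\mathcal F_p$ be
the class of smooth functions of $s>0$ and $y$ that satisfy
\begin{equation}
|D^i\nabla_y^jf|\le C_{ij}\,s^p(1+s+|y|)^{J_{ij}}\qquad\text{for all }i,j.
\end{equation}
Since $y$ is undefined at $A=0$, averages $\av f$ of such functions are
understood to contain a smooth factor $0\le\chi(z)\le1$, equal to one for
$|z|\le1/4$ and to zero for $|z|\ge1/2$. For ordinary moments such as
$\av{|A|^q}$, $\av{AB_i}$ or $\av{B_iB_j}$, this factor can be omitted by
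Eq.~(\ref{apriori}) below. Under (H1)--(H3) the following statements hold.

(i) The Lyapunov exponent $\lambda$ of the linearized equation has exactly one
zero $\alpha_c$ in $|\alpha|\le K\kappa$, and
$\alpha_c=\kappa[\bar\alpha_N(0)+\OO(\epsilon^N)]$ for every $N$. In this range
a bifurcated state exists if and only if $\alpha>\alpha_c$.

(ii) Let $N\ge1$ and $f\in\mathcal F_p$. For $\alpha_c<\alpha\le K\kappa$, let
$\nu$ be the root of
\begin{equation}
\label{state}
\alpha-\alpha_c=\kappa\,[\bar\alpha_N(\nu)-\bar\alpha_N(0)]
\end{equation}
that satisfies $\nu=[1+\OO(\kappa)]\,l_{11}(\alpha-\alpha_c)/\sigma\kappa$.
Then every bifurcated state obeys
\begin{equation}
\label{main}
\Big|\av f-\int fP_N\,ds\,dy\Big|\le C\,\nu\,\kappa^{N/2}.
\end{equation}

(iii) The largest Lyapunov exponent of every ergodic bifurcated state is
\begin{equation}
\label{stab}
\lambda_*=-r\lambda\,[1+\OO(\kappa^{1/6})]<0 .
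\end{equation}

Equation (\ref{main}) is the main result. All positive moments of $s$ are of
order $\nu$, so that the factor $\nu$ on its right-hand side makes it a bound
on the relative error. No lower bound on $\nu$ is required.

\section{Location of the threshold: the linearized equation}
\label{sec:lin}

We begin with three estimates for the propagator defined by
$d\Phi=(L+\Xi_t)\Phi\,dt+\sqrt{2\kappa}\,M\Phi\circ dW$ and $\Phi_0=I$, where
$\Xi_t$ is any adapted matrix with $\|\Xi_t\|\le\epsilon^{7/4}$. For
$t\le T=1/\epsilon$, and in every $L^q$ norm with $q<\infty$,
\begin{gather}
\|\Phi_t-e^{Lt}\|_q\le C\epsilon\,t^{1/2},\label{prop1}\\
\Big\|\Phi_t-e^{Lt}-\sqrt{2\kappa}\int_0^te^{L(t-\tau)}Me^{L\tau}dW_\tau
\Big\|_q\le C\epsilon^{7/4}t,\label{prop2}\\
\E\|\Phi_t\wedge\Phi_t\|^2\le Ce^{-\gamma t}.\label{prop3}
\end{gather}
Indeed,
$\Phi_t=e^{Lt}+\int_0^te^{L(t-\tau)}[(\Xi_\tau+\kappa M^2)\Phi_\tau d\tau
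+\sqrt{2\kappa}M\Phi_\tau dW_\tau]$ with $\|e^{Lt}\|\le1$. The
Burkholder-Davis-Gundy inequality gives first $\|\Phi_t\|_q\le C$, then
Eq.~(\ref{prop1}), and after one iteration Eq.~(\ref{prop2}). On bivectors
$\omega$, the symmetric part of the action of $L$ is at most $-\gamma$. Hence
$d\E|\omega|^2/dt\le(-2\gamma+C\epsilon^{7/4})\E|\omega|^2$, which gives
Eq.~(\ref{prop3}).

Let $\theta=\pm u/|u|$ be the direction of a solution of the linearized
equation, and $\mathcal T_t$ its Markov semigroup. We use the distance
$\delta(\theta,\theta')=|\theta\wedge\theta'|$, and set
$\rho=\delta(\theta,e_1)=|B|/|u|$. For unit vectors,
\begin{equation}
\label{wedge}
\delta(\Phi\theta,\Phi\theta')\le
\frac{\|\Phi\wedge\Phi\|}{|\Phi\theta|\,|\Phi\theta'|}.
\end{equation}

We need the following quantitative form of H\"ormander's theorem, due to
Kusuoka and Stroock (Ref.~\cite{ks}, Corollary 3.25; see also
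Ref.~\cite{bt}). Consider a Stratonovich equation whose vector fields have
bounded derivatives of all positive orders. Form the sum of $Z(u)Z(u)^T$ over
the noise fields $Z$ and their iterated brackets with the drift and noise
fields, up to a fixed length. Let $\mathcal V(u)$ be the smaller of one and the
least eigenvalue of this sum. Where $\mathcal V(u)>0$, the transition
probability at time one has a smooth density, and for all $j$ and $k$
\[
|\nabla_u^jp(u,u')|\le C(1+|u|)^J\,\mathcal V(u)^{-J}(1+|u-u'|)^{-k}.
\]
The constants depend on the fields only through bounds on their derivatives and
on their values at the origin.

We apply this result to the linearized equation with an additional independent
noise $u\circ dW'$, which does not affect $\theta$. By (H2) and compactness,
$\mathcal V\ge\kappa/C$ near the unit sphere. Therefore $\theta_1$ has a density
bounded by $C\epsilon^{-J}$, and
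\begin{equation}
\label{smooth}
\|\mathcal T_1h\|_{C^3}\le C\epsilon^{-J}\|h\|_\infty .
\end{equation}

It follows that any two directions driven by the same noise merge:
\begin{equation}
\label{merge}
\sup_{\theta_0,\theta_0'}\E\,\delta(\theta_T,\theta'_T)=\OO(\epsilon^\infty).
\end{equation}
To prove this, let $\Phi$ be the propagator from time $1$ to time $T$, and $e$
its most expanded direction, so that $|\Phi\theta|\ge\|\Phi\|\,|e\cdot\theta|$.
Outside an event of probability $\OO(\epsilon^\infty)$, Eqs.~(\ref{prop1}) and
(\ref{prop3}) give $\|\Phi\|\ge1/2$ and
$\|\Phi\wedge\Phi\|\le e^{-\gamma T/4}$. Since $e$ is independent of $\theta_1$
and $\theta_1'$, both $|e\cdot\theta_1|$ and $|e\cdot\theta'_1|$ exceed
$e^{-\gamma T/16}$, except with probability $C\epsilon^{-J}e^{-\gamma T/16}$.
Equation (\ref{wedge}) then gives $\delta\le4e^{-\gamma T/8}$.

By Eqs.~(\ref{smooth}) and (\ref{merge}), $\mathcal T_{T+1}$ reduces the
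oscillation of any bounded function at least by half. There is thus a unique
stationary law $\pi$ for $\theta$. For smooth $h$, the function
$g=\int_0^\infty[\mathcal T_th-\pi(h)]dt$ is bounded by $CT\|h\|_\infty$.
Writing it as $\int_0^1[\mathcal T_th-\pi(h)]dt+\mathcal T_1g$, we find
\begin{equation}
\label{poisson}
\Ll g=\pi(h)-h,\qquad \|g\|_{C^k}\le C\epsilon^{-J}\|h\|_{C^k}\quad(k\le3).
\end{equation}
The choice $h=\Ll\ln|u|$, for which $\pi(h)=\lambda$ by Khasminskii's formula
\cite{khas}, yields a function
\begin{equation}
\label{Psi}
\Psi(u)=\ln|u|+\psi(\theta),\qquad\Ll\Psi=\lambda,\qquad
\|\psi\|_{C^3}\le C\epsilon^{-J}.
\end{equation}

The dependence on $\alpha$ is controlled in the same way. Averaging over the law
$\pi'$ that belongs to another value $\alpha'$, and using
$\Ll_{\alpha'}=\Ll_\alpha+(\alpha'-\alpha)Y$, gives
$\lambda(\alpha')-\lambda(\alpha)=(\alpha'-\alpha)\pi'(Y\Psi)$ and
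$\pi'(h)-\pi(h)=(\alpha'-\alpha)\pi'(Yg)$. With $h=Y\Psi$,
\begin{equation}
\label{taylor}
|\lambda(\alpha')-\lambda(\alpha)-(\alpha'-\alpha)\pi(Y\Psi)|
\le C\epsilon^{-J}(\alpha'-\alpha)^2 .
\end{equation}

We next expand $\lambda$ and $\Psi$, starting from
\begin{equation}
\label{logA}
\Ll\ln|A|=\alpha l_{11}+\kappa m_{12}m_{21}
+(\alpha l_{12}+\kappa m_{12}\Delta)z-\kappa(m_{12}z)^2 .
\end{equation}
Assign weight one to $z$ and weight two to $\kappa$, at fixed $\bar\alpha$. On
polynomials in $z$, the part
$-\Lambda z\cdot\nabla_z+\kappa(m_{21}\cdot\nabla_z)^2$ of $\Ll$ preserves the
weight. It is invertible modulo constants, being triangular in the degree with
invertible diagonal blocks. All other parts raise the weight. Solving weight by
weight, we obtain for any $q$ polynomials $\tilde\lambda(\kappa,\bar\alpha)$
and $\tilde\psi(z,\kappa,\bar\alpha)$, the latter starting at weight three,
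such that
\begin{equation}
\label{formal}
\Ll(\ln|A|+\tilde\psi)=\tilde\lambda+(\text{terms of weight}\ge q).
\end{equation}
The first terms are
$\tilde\psi=(\alpha l_{12}+\kappa m_{12}\Delta)\Lambda^{-1}z+\dots$ and
\begin{equation}
\label{lam2}
\begin{split}
\tilde\lambda={}&\alpha l_{11}+\kappa m_{12}m_{21}
-\kappa^2m_{12}\Sigma m_{12}^T\\
&+(\alpha l_{12}+\kappa m_{12}\Delta)\Lambda^{-1}
(\alpha l_{21}+\kappa\Delta m_{21})+\OO(\kappa^3).
\end{split}
\end{equation}

Let $\tilde\Psi=\chi(\ln|A|+\tilde\psi)+(1-\chi)\ln|u|$. Then
$\Ll\tilde\Psi=\tilde\lambda+\eta(\theta)$ with $|\eta|\le C(\epsilon+\rho)^q$
everywhere. If $\rho(\theta_0)\le2\epsilon^{1/3}$, Eq.~(\ref{prop1}) gives
$\E|\eta(\theta_t)|\le C\epsilon^{q/3}$ for $t\le T$. Together with
Eq.~(\ref{merge}), this shows that
$\lambda-\tilde\lambda=\pi(\eta)=\OO(\epsilon^{q/3})$. For two such initial
directions, It\^o's formula for $\varphi=\Psi-\tilde\Psi$ gives
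\[
\varphi(\theta_0)-\varphi(\theta_0')=\E[\varphi(\theta_T)-\varphi(\theta_T')]
+\int_0^T\E[\eta(\theta_t)-\eta(\theta_t')]\,dt=\OO(\epsilon^{q/3-1}).
\]
The second order Taylor remainders of $\varphi$ in $\theta$, and of
$\lambda-\tilde\lambda$ in $\alpha$, are bounded by Eqs.~(\ref{Psi}) and
(\ref{taylor}) with an exponent $J$ that does not depend on $q$. A difference
quotient with step $\epsilon^{q/6}$ therefore bounds their first derivatives by
$C\epsilon^{q/6-J}$. Given $N$, we fix $q\ge N$ so large that
\begin{equation}
\label{linexp}
\begin{gathered}
|\lambda-\tilde\lambda|+|\partial_\alpha(\lambda-\tilde\lambda)|
\le C\epsilon^{N+2},\\
|u|\,|\nabla(\Psi-\ln|A|-\tilde\psi)|\le C\epsilon^N
\quad\text{for }\rho\le\epsilon^{1/3}.
\end{gathered}
\end{equation}
In particular $\partial_\alpha\lambda=l_{11}+\OO(\kappa)>0$, and $\lambda$ has
exactly one zero $\alpha_c=\kappa\bar\alpha_c$ in the range considered, with
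$\bar\alpha_c=-m_{12}m_{21}/l_{11}+\OO(\kappa)$.

\section{Stationary state above threshold: the nonlinear equation}
\label{sec:nonlin}

We shall use the identity $\av{\LL g}=0$, which holds for any $g$ that is smooth
away from the origin and has $\av{|\LL g|}+\av{(Xg)^2}<\infty$. It follows on
dividing It\^o's formula by $t$. The increment of $g$ and the martingale then
tend to zero in probability, and the ergodic theorem applies to the remaining
term.

We first show that large amplitudes and large values of $B/A$ are rare in a
relative sense. Let $S=|u|^r/\kappa$, $U=V^{r/2}$ and $\hat S=U/\kappa$, so
that $S\le C\hat S$. For $p'\ge p>0$ and $q\ge0$, every bifurcated state
satisfies
\begin{equation}
\label{apriori}
\av{\hat S^{p'}}\le C\av{S^p}<\infty,\qquad
\av{S^{p'}\rho^q}\le C\epsilon^q\av{S^p}.
\end{equation}
By Eq.~(\ref{lyap}), $\LL U^{p'}\le U^{p'}[C\kappa-\min(1,U)/C]$. Hence
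solutions do not explode, $\E U^{p'}$ is eventually bounded by a constant
independent of the initial condition, and $\av{U^{p'}}$ is finite. Averaging
gives $\av{U^{p'}\min(1,U)}\le C_1\kappa\av{U^{p'}}$, so that the region
$U>2C_1\kappa$ contributes at most half of $\av{U^{p'}}$. In the complementary
region $\hat S$ is bounded and comparable to $S$, and the first inequality
follows.

For the second one, take $g=S^{p'}\rho^q$ with $q\ge2$ even. Then
\[
Lu\cdot\nabla g=-\frac{B\cdot\Lambda B}{|B|^2}\,[q(1-\rho^2)+rp'\rho^2]\,g
\le-\gamma\min(q,rp')\,g ,
\]
while all other terms of $\LL g$ are bounded by
$C\kappa S^{p'}(1+S)^J\rho^{q-2}$. Thus
$\av{S^{p'}\rho^q}\le C\kappa\av{S^{p'}(1+S)^J\rho^{q-2}}$. Induction proves the
claim for even $q$, and H\"older's inequality for the others. As a consequence,
any quantity that is bounded by $\epsilon^{-J}S^p(1+S)^J$ and vanishes for
$\rho\le\epsilon^{1/3}$ has an average $\OO(\epsilon^\infty)\av{S^p}$.

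The overall size of the moments is fixed by taking $g=\Psi$, as in Baxendale's
analysis at fixed noise \cite{bax94}. This gives the exact relation
\begin{equation}
\label{sumrule}
\lambda=-\av{F\cdot\nabla\Psi}.
\end{equation}
Define $H$ by $\kappa H=-F\cdot\nabla(\ln|A|+\tilde\psi)$. It is a polynomial in
$s,y,\bar\alpha,\epsilon$ that is divisible by $s$, and
$H=\sigma s+\OO(\epsilon)$. We use Eq.~(\ref{linexp}) for
$\rho\le\epsilon^{1/3}$, and Eqs.~(\ref{Psi}) and (\ref{apriori}) elsewhere.
Since $\av{s^p}$ and $\av{S^p}$ are comparable by Eq.~(\ref{apriori}), the
result is
\begin{equation}
\label{sum2}
\lambda/\kappa=\av H+\OO(\epsilon^N)\av s=\sigma\av s\,[1+\OO(\epsilon)].
\end{equation}
A bifurcated state can therefore exist only if $\lambda>0$, and then
$\av S\le C\nu$.

The converse is a standard persistence argument \cite{bax94,benaim}. Let
$\lambda>0$ and start from a point $u_0\ne0$ of $\Omega$. The time averaged laws
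have bounded moments, and converge along a subsequence to a stationary measure.
If that measure were concentrated at the origin, where $F\cdot\nabla\Psi$
vanishes continuously, we would have $\E\Psi(u_t)/t\to\lambda>0$ along the
subsequence. This is impossible because $\E\ln|u_t|$ is bounded above. The
normalized restriction of the measure to $u\ne0$ is a bifurcated state.

We next express every average in terms of $\av s$, by iterating a pair of
Poisson equations as in the perturbed test function method \cite{psv} and in
Stein's method \cite{barbour}. Let $f\in\mathcal F_p$. The function
$g_0=-\int_0^\infty(e^{t\LL_0}f-\Pi f)dt$ solves $\LL_0g_0=f-\Pi f$. It belongs
to $\mathcal F_p$, because $e^{t\LL_0}f$ is a Gaussian average that depends on
$y$ only through $e^{-\Lambda t}y$. Now set
\[
\ell_0=\frac1{\Gamma(\nu_0+1)}\int_0^\infty t^{\nu_0-1}e^{-t}\,\Pi f(t)\,dt,
\]
and define $h_0$ by $h_0(0)=0$ and
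\[
r\sigma\,s\,h_0'(s)=s^{-\nu_0}e^s\int_0^st^{\nu_0-1}e^{-t}
[\Pi f(t)-\ell_0t]\,dt .
\]
Then $\mathcal Ah_0=\Pi f-\ell_0s$. Above threshold $\nu_0\ge-C\kappa>-p/2$, so
that the integrals converge uniformly and $sh_0'=\OO(s^p)$ for small $s$. For
large $s$ the integral equals $-\int_s^\infty$, and $h_0$ grows at most
polynomially. Higher derivatives are bounded by means of the equation, so that
$h_0\in\mathcal F_p$. The subtraction of a multiple of $s$, instead of a
constant, is what keeps these bounds uniform at $\nu_0=0$.

It follows that $f=\ell_0s+\LL(g_0+\epsilon^{-2}h_0)+\epsilon f_1$, with $f_1$
bounded in $\mathcal F_p$. After $N$ iterations,
\begin{equation}
\label{decomp}
f=\ell(f)\,s+\LL g+\epsilon^Nf_N,
\end{equation}
where $\epsilon^2g$ and $f_N$ are bounded in $\mathcal F_p$, and $\ell$ is a
bounded linear functional with $\ell(s)=1$. We multiply by $\chi$ and average.
The difference $\LL(\chi g)-\chi\LL g$ vanishes for $|z|\le1/4$, so that
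Eq.~(\ref{apriori}) gives $\av f=\ell(f)\av s+\OO(\epsilon^N)\av{S^p}$. The
choice $f=s^p$ shows that $\av{S^p}\le C\av s\le C\nu$, and hence
\begin{equation}
\label{true}
\av f=\ell(f)\av s+\OO(\nu\epsilon^N),\qquad
\av H=\lambda/\kappa+\OO(\nu\epsilon^N).
\end{equation}

It remains to show that $P_N$ satisfies the same two relations. Take $N\ge5$,
set $\bar\alpha=\bar\alpha_N(\nu)$, and integrate $\LL(\ln|A|+\tilde\psi)$
against $P_N$. There are no boundary terms for $\nu>0$. By Eqs.~(\ref{resid})
and (\ref{formal}), the quantity
\begin{equation}
\Theta(\nu,\epsilon)=\kappa^{-1}\tilde\lambda\big(\kappa,\bar\alpha_N(\nu)\big)
-\int HP_N
\end{equation}
is $\OO(\epsilon^{N-2})$ for each $\nu>0$. It is a polynomial in $\nu$ and
$\epsilon$, because the moments of the Gamma density are
$\nu(\nu+1)\cdots$, and it is therefore divisible by $\epsilon^{N-2}$. At
$\nu=0$ the polynomial $\int HP_N$ vanishes. Equation (\ref{linexp}) then gives
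\begin{equation}
\label{shift}
\bar\alpha_c-\bar\alpha_N(0)=\OO(\epsilon^{N-2}),
\end{equation}
which completes the proof of (i), since $N$ is arbitrary.

We now return to the actual value of $\bar\alpha$, with $\nu$ given by
Eq.~(\ref{state}). The intervals $[\bar\alpha_c,\bar\alpha]$ and
$[\bar\alpha_N(0),\bar\alpha_N(\nu)]$ have the same length, of order $\nu$, and
are displaced by $\OO(\epsilon^{N-2})$. By the derivative bound in
Eq.~(\ref{linexp}), the increment of $\lambda/\kappa$ over the first differs
from that of $\tilde\lambda/\kappa$ over the second by
$\OO(\nu\epsilon^{N-2})$. Moreover,
$\Theta(\nu,\epsilon)-\Theta(0,\epsilon)=\OO(\nu\epsilon^{N-2})$. Since
$1/\Gamma(\nu)\le C\nu$, every function bounded in $\mathcal F_p$ has an
integral $\OO(\nu)$ against $w$ times a polynomial. This gives the second of the
relations
\begin{equation}
\label{approx}
\int fP_N=\ell(f)\int sP_N+\OO(\nu\epsilon^{N-4}),\qquad
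\int HP_N=\lambda/\kappa+\OO(\nu\epsilon^{N-2}).
\end{equation}
The first one follows by integrating Eq.~(\ref{decomp}) against $P_N$, and using
Eqs.~(\ref{resid}) and (\ref{shift}).

Compare Eqs.~(\ref{true}) and (\ref{approx}) for $f=H$, for which
$\ell(H)=\sigma+\OO(\epsilon)$. We obtain
$\av s-\int sP_N=\OO(\nu\epsilon^{N-4})$, and then the same bound for every
$f\in\mathcal F_p$. Finally, we use this result at order $N+4$. Returning from
order $N+4$ to order $N$ changes both $\nu$ and $\int fP_N$ by
$\OO(\nu\epsilon^N)$, because the integral has a bounded derivative with
respect to $\nu$ down to $\nu=0$. This proves Eq.~(\ref{main}) for every
$N\ge1$.

We turn to the stability of an ergodic bifurcated state. A tangent vector $v_t$
along a stationary trajectory $u_t$ obeys the linear equation of Section
\ref{sec:lin} with $\Xi_t=\alpha L'+F'(u_t)$. By Eq.~(\ref{Psi}),
\begin{equation}
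\label{tangent}
\frac d{dt}\E\Psi(v_t)=\lambda+\E\,[F'(u_t)v_t\cdot\nabla\Psi(v_t)] .
\end{equation}
The quantity in brackets is always bounded by
$C\epsilon^{-J}\kappa S(1+S)^J$. We call $v$ aligned if
$\rho(v)\le\epsilon^{1/3}$. In that case Eq.~(\ref{linexp}) shows that the
bracket equals $\partial_AF_A+\OO(\epsilon^{1/3}\|F'\|)$. Let
$t_0=\epsilon^{-1/8}$. We claim that for every fixed integer $j$ and all
$t\ge jt_0$,
\begin{equation}
\label{align}
\E\,[S(1+S)^J(u_t);\ v_t\text{ not aligned}]\le C\epsilon^{j/4}\av S .
\end{equation}

To prove this we condition on the state at time $t-jt_0$, which we relabel as
zero. For each $q$, $e^{-C\kappa t}\hat S^q$ is a supermartingale. By the
Cauchy-Schwarz inequality, the conditional expectation is thus at most
$C\hat S_0(1+\hat S_0)^Jp_j^{1/2}$, where $p_j$ is the conditional probability
that $v$ is not aligned at time $jt_0$. Initial points with
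$\hat S_0>\epsilon^{-1/16}$ contribute $\OO(\epsilon^\infty)\av S$, by
Eq.~(\ref{apriori}). For the others, the maximal inequality shows that $\hat S$
stays below $\epsilon^{-1/8}$, and hence $\|\Xi_t\|\le\epsilon^{7/4}$, except
with probability $\OO(\epsilon^\infty)$. Setting $\Xi_t=0$ after the first
violation changes $p_j$ by no more than this amount, and makes
Eqs.~(\ref{prop1})--(\ref{prop3}) applicable.

Consider one interval of length $t_0$, with propagator $\Phi$ and initial unit
vector $v$. As in the work of Hairer and Stacy \cite{hs}, the term linear in the
noise moves $v$ out of the stable directions. By Eq.~(\ref{prop2}), the first
component of $\Phi v$ is, up to $\OO(\epsilon^{13/8})$ in every $L^q$, a
Gaussian variable of variance
\[
2\kappa\int_0^{t_0}(m_{11}v_A+m_{12}e^{-\Lambda\tau}v_B)^2d\tau\ge\kappa/C .
\]
The lower bound holds by compactness, since $m_{11}\ne0$ and (H2) prevent the
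integrand from vanishing identically on $[0,1]$. Hence
$|\Phi v|<\epsilon^{3/2}$ has probability at most $C\epsilon^{1/2}$. If $v$ is
aligned, this probability is $\OO(\epsilon^\infty)$ by Eq.~(\ref{prop1}). On the
other hand, outside an event of probability $\OO(\epsilon^\infty)$ we have
$|\Phi e_1-e_1|\le\epsilon^{1/2}$ and $\|\Phi\wedge\Phi\|\le\epsilon^3$.
Equation (\ref{wedge}) with $\theta'=e_1$ then shows that $\Phi v$ is aligned
whenever $|\Phi v|\ge\epsilon^{3/2}$. Therefore
$p_{i+1}\le C\epsilon^{1/2}p_i+\OO(\epsilon^\infty)$, so that
$p_j\le C\epsilon^{j/2}$, and Eq.~(\ref{align}) follows.

Taking $j$ large, the right-hand side of Eq.~(\ref{tangent}) becomes
$\lambda+\av{\partial_AF_A}+\OO(\epsilon^{1/3}\lambda)$ for all $t\ge jt_0$.
By Eqs.~(\ref{apriori}) and (\ref{sum2}),
\[
\av{\partial_AF_A}=-(r+1)c\av{|A|^r}[1+\OO(\epsilon)]
=-(r+1)\lambda[1+\OO(\epsilon)].
\]
Choose $v_0$ uniformly on the unit sphere, independently of $u_0$ and of the
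noise. Then $\E\Psi(v_t)$ differs from the mean logarithm of the norm of the
tangent propagator by an amount bounded in time. The subadditive ergodic theorem
gives $\E\Psi(v_t)/t\to\lambda_*$, which proves Eq.~(\ref{stab}). The exact
relation $\lambda_*=-r\lambda$ of the scalar normal forms \cite{arnold} thus
survives, to leading order, the coupling to fast modes.

\section{Pitchfork bifurcation: the modulated Van der Pol-Duffing oscillator}
\label{sec:vdp}

As a first application we consider
\begin{equation}
\label{vdp}
\ddot x=[\alpha+\xi(t)]x-\dot x-x^3-bx^2\dot x,\qquad b>0 .
\end{equation}
A damping coefficient $\beta$ and a cubic coefficient $a$, as in
Ref.~\cite{dv}, are restored by replacing $\alpha,\kappa,b,x^2$ with
$\alpha/\beta^2,\kappa/\beta^3,b\beta/a,ax^2/\beta^2$. In the variables
$A=x+\dot x$ and $B=-\dot x$ we have $\Lambda=c=d=1$, $L'=M$,
$m_{11}=m_{12}=1$ and $m_{21}=m_{22}=-1$, so that (H1) and (H2) hold. For (H3)
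we take
\[
V=\tfrac12(\dot x+x+bx^3/3)^2+\tfrac12\dot x^2+\tfrac12x^4,
\]
which is comparable to $\dot x^2+x^2+x^6$. Along the flow with $\alpha=\xi=0$,
its derivative is $-x^4-bx^6/3-(1+bx^2)\dot x^2$. Since
$X=Y=x\,\partial_{\dot x}$, all the conditions in Eq.~(\ref{lyap}) are met.
Statements (i)--(iii) therefore apply for every $b>0$.

To obtain the bifurcation diagram it is enough to compute the moments
$\mu_{ij}$ of $x^{2i}\zeta^j$ under $P_N$ for large $N$, where
$\zeta=\dot x/x=-z/(1+z)$ is expanded in powers of $z$. By parity they are
series in $\kappa$ that start at order $i+\lceil j/2\rceil$, with coefficients
polynomial in $\nu$. If $\alpha$ stands for $\kappa\bar\alpha_N(\nu)$,
Eq.~(\ref{resid}) gives, to any desired order,
\begin{equation}
\label{hier}
\begin{split}
(2i-j)\mu_{i,j+1}&+j(\alpha\mu_{i,j-1}-\mu_{ij}-\mu_{i+1,j-1}-b\mu_{i+1,j})\\
&+\kappa j(j-1)\mu_{i,j-2}=0 .
\end{split}
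\end{equation}
The equations with $j=0$, and the one for $\ln|x|$, give $\mu_{i1}=0$. With
$\mu=\mu_{10}$, those with $i=0$ and $j=1,2,3$ read
\[
\alpha=\mu+\mu_{02},\quad \mu_{02}=\kappa-\mu_{03}-b\mu_{12},\quad
\mu_{03}=\alpha\mu_{02}-\mu_{12}-\mu_{04}-b\mu_{13}.
\]
To leading order $\zeta$ is Gaussian with variance $\kappa$ and independent of
$x$, so that $\mu_{03}\simeq-2\kappa^2$ and $\mu_{20}\simeq(\alpha+\kappa)\mu$.
The equations $(i,j)=(1,2)$, $(1,3)$, $(0,5)$, $(0,4)$ and $(0,3)$ then give in
turn, up to $\OO(\kappa^4)$,
\begin{gather*}
\mu_{12}=\kappa\mu[1-b(\alpha+\kappa)],\qquad\mu_{13}=-2\kappa^2\mu,\qquad
\mu_{05}=-20\kappa^3,\\
\mu_{04}=3\kappa^2+24\kappa^3-6b\kappa^2\mu,\qquad
\mu_{03}=-2\kappa^2-20\kappa^3+(2+8b)\kappa^2\mu .
\end{gather*}
Therefore
\[
\alpha=\kappa+2\kappa^2+20\kappa^3
+\mu[1-b\kappa+b^2\kappa(\alpha+\kappa)-(2+8b)\kappa^2]+\OO(\kappa^4).
\]
At $\nu=0$ this gives $\alpha_c=\kappa+2\kappa^2+20\kappa^3+\OO(\kappa^4)$,
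which is also implicit in the exact exponent of Refs.~\cite{il,mm}. The
remainder is polynomial in $\nu$, and becomes $\OO(\nu\kappa^4)$ when its value
at $\nu=0$ is subtracted. Equations (\ref{state}) and (\ref{main}) then yield
\begin{equation}
\label{x2}
\av{x^2}=(\alpha-\alpha_c)
\left[1+b\kappa+(2+8b)\kappa^2-b^2\alpha\kappa+\OO(\kappa^3)\right],
\end{equation}
uniformly for $\alpha_c<\alpha\le K\kappa$.

The density of Ref.~\cite{dv} gives $\av{x^2}=\alpha-\kappa$ to leading order.
It does not involve the nonlinear damping $b$, and it predicts a bifurcated
state in an interval of width close to $2\kappa^2$ in which none exists.
Equation (\ref{x2}) remains valid at the true onset, where it gives the slope
$1+b\kappa+(2+8b-b^2)\kappa^2+\OO(\kappa^3)$.

\section{Transcritical bifurcation with one fast mode}
\label{sec:tr}

Our second application is the quadratic system with $n=1$, $l_{11}=1$,
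$l_{12}=l_{21}=0$ and
\begin{equation}
F_A=-cA^2-c_1AB-c_2B^2,\qquad F_B=dA^2+d_1AB+d_2B^2 .
\end{equation}
For some coefficients trajectories can cross to $A<0$ and escape, and our
results do not apply. They do apply, for example, to two coupled populations
\[
\dot x_i=[\alpha+h_i\xi(t)]x_i-g_ix_i^2+\tfrac12\Lambda(x_{3-i}-x_i),
\qquad i=1,2,
\]
with $g_i>0$ and $h_1\ne\pm h_2$. Here $A=(x_1+x_2)/2$, $B=(x_1-x_2)/2$,
$\Omega$ is the closed positive quadrant, and $V=x_1^2+x_2^2$.

Whenever (H1)--(H3) hold, Eq.~(\ref{lam2}) gives
\begin{equation}
\alpha_c=-\kappa m_{12}m_{21}
+\kappa^2m_{12}m_{21}(m_{12}m_{21}-\Delta^2)/\Lambda+\OO(\kappa^3),
\end{equation}
and $\lambda=(\alpha-\alpha_c)[1+\OO(\kappa^2)]$. For $\Delta=0$ this threshold
agrees with the normalizability condition of Ref.~\cite{dv}. Up to terms
$\OO(\kappa^2\av A)$, Eq.~(\ref{sum2}) and the identity $\av{\LL B}=0$ read
\begin{align*}
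\lambda&=(c-\kappa d\,m_{12}\Delta/\Lambda)\av A+c_1\av B+c_2\av{Az^2},\\
\Lambda\av B&=d\av{A^2}+\kappa m_{21}(m_{11}+m_{22})\av A .
\end{align*}
To the same accuracy, Eq.~(\ref{main}) gives
$\av{Az^2}=\kappa m_{21}^2\av A/\Lambda$ and
$c\av{A^2}=(\alpha-\alpha_c+\kappa m_{11}^2)\av A$. The bifurcation diagram is
therefore
\begin{equation}
\begin{split}
\frac{\alpha-\alpha_c}{\av A}=c
&+\frac\kappa\Lambda\left[c_1m_{21}(m_{11}+m_{22})+c_2m_{21}^2
-d\,m_{12}\Delta\right]\\
&+\frac{c_1d}{c\Lambda}\,(\alpha-\alpha_c+\kappa m_{11}^2)+\OO(\kappa^2),
\end{split}
\end{equation}
again uniformly down to threshold.

We close with the reason why the reduction remains accurate at onset in both
examples. When $B/A$ is not small, the state is contracted at a rate of order
one. Such excursions therefore carry a negligible share of any positive moment,
and ratios of moments can be found by local perturbation theory. What local
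theory cannot supply, with a small relative error, is their common factor. This
is fixed by Eq.~(\ref{sumrule}), which balances the exact linear growth rate
against the mean nonlinear damping. To all orders in $\kappa$, a single number
that belongs to the linearized equation, namely $\alpha_c$, is thus the only
information needed beyond the recursion in Eq.~(\ref{recur}). The expansion is
asymptotic and concerns averages of smooth observables. We have not addressed
its convergence, pointwise bounds on the density, or the uniqueness of the
bifurcated state.

\end{document}
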